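\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{\,{:}e^{#1}{:}\,}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\title{Density of imaginary multiplicative chaos via local resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_\beta$ be the imaginary chaos of a log-correlated Gaussian field in dimension $d \ge 1$. Aru, Jego and Junnila used Malliavin calculus to prove that $\mu_\beta(f)$ has a Schwartz density, which stays bounded and tends to zero as $\beta \to \sqrt d$. We give a short proof of their full theorem. It bounds the characteristic function directly, by resampling two Gaussian variables in each of many small balls, and the only estimates on the chaos that enter this bound are a second and a fourth moment. The argument also removes the non-degeneracy assumption on the field.
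\end{abstract}

\section{Introduction}

This paper is about the law of the complex random variable $\mu_\beta(f) = \int f(x) \wick{i\beta\Gamma(x)} dx$, where $\Gamma$ is a log-correlated Gaussian field in $d$ dimensions and $\beta \in (0,\sqrt d)$. The random distribution $\mu_\beta$ is called imaginary multiplicative chaos. It belongs to the family of complex chaoses studied in \cite{LRV}. Its moments, its regularity and its relation to the Ising model were investigated in \cite{JSW}.

Aru, Jego and Junnila \cite{AJJ} proved that $\mu_\beta(f)$ has a smooth density. Their argument was made quantitative in $f$ in \cite{ABJJ}, where it is used to show that the chaos is monofractal, and the density was shown to be positive in \cite{AJJpos}. To our knowledge the Malliavin calculus argument of \cite{AJJ} has remained the only proof of smoothness. It needs a decomposition theorem for the field, Onsager inequalities, bounds on Malliavin derivatives and on a divergence, and small ball estimates for the Malliavin determinant. The proof given here uses none of these.

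\subsection{The main result: existence of density from Fourier decay}

We prove the following statement, whose precise form is Theorem \ref{thm:main}.

\begin{theorem*}
Let $\Gamma$ be a log-correlated field in a domain and $f$ a nonzero continuous function of compact support, or let $\Gamma$ be the standard field on the circle and $f$ a nonzero continuous function. Then $\mu_\beta(f)$ has a Schwartz density on $\C$. For $\beta$ bounded away from $0$, this density is at most a constant times $d-\beta^2$.
\end{theorem*}

This contains the main theorem of \cite{AJJ}, Theorem 3.6 there. That theorem assumes in addition that the covariance operator is injective, and handles the circle by a separate argument. The question of a unified treatment of degenerate fields is raised in the introduction of \cite{AJJ}.

\subsection{The method and its sources}

We show that $\E e^{i\xi\cdot\mu_\beta(f)}$ decays like a stretched exponential in $|\xi|$. Choose $\delta$ so that the chaos of a ball of radius $\delta$ has size comparable to $1/|\xi|$, and take $n$ well separated balls of this radius, with $n$ a small power of $1/\delta$. In each ball we split off from the field two bump functions with independent Gaussian coefficients. Given the rest of the field, the characteristic function is a product over the balls, and a Taylor expansion shows that on average each factor is at most $1-c$. Our bounds on the factors do not change when a constant is added to the field in a ball. Modulo such constants the balls are almost uncorrelated, so a Gaussian H\"older inequality lets us multiply the averages. The result is $e^{-cn}$.

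Several ingredients have a history. Conditioning so as to factorise a characteristic function is classical in local limit theorems, see e.g.\ \cite{DT}. Separated small cubes appear in the small ball estimates of \cite{AJJ}, and perturbations in finitely many Cameron--Martin directions appear in \cite{AJJpos}. Viewing the covariance as a compact perturbation of a Fourier multiplier underlies the decomposition theorems of \cite{JSW2, AJJ}; we need only the immediate spectral consequence of this. Bounding moments by matching opposite charges goes back at least to \cite{LRV}, see also \cite{JSW}. The H\"older inequality is a form of the Brascamp--Lieb inequality, taken from \cite{CDP}. We include proofs of everything we need from these works, apart from the construction of the chaos.

\subsection{Structure of the article}

Section \ref{sec:basic} fixes the setting. In Section \ref{sec:main} we state the theorem and deduce it from four auxiliary statements. Two of them concern only the covariance and are proved in Section \ref{sec:field}. The third is a moment bound, proved in Section \ref{sec:moments}. The fourth is the H\"older inequality, proved in Appendix \ref{app:holder}.

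\section{Basic definitions and notation}\label{sec:basic}

\subsection{Log-correlated fields}

Let $U \subset \R^d$ be open and bounded, and let
\[
C(x,y) = \log\frac{1}{|x-y|} + g(x,y),
\]
where $g$ is symmetric and lies in $H^{d+\alpha}_{\mathrm{loc}}(U\times U)$ for some $\alpha>0$. We may assume $\alpha<1$. By Sobolev embedding $g$ is continuous. For real $\psi,\psi' \in C_c^\infty(U)$ we write
\[
\langle\psi,\psi'\rangle = \int\psi\psi', \qquad C(\psi,\psi') = \iint C(x,y)\psi(x)\psi'(y)\,dx\,dy, \qquad C(\psi) = C(\psi,\psi).
\]
We assume $C(\psi)\ge0$ for all $\psi$. A \emph{log-correlated field} in $U$ is a centred Gaussian field with $\E\Gamma(\psi)\Gamma(\psi') = C(\psi,\psi')$. Every field considered in \cite{AJJ} on a domain is of this form.

The \emph{standard field on the circle} $S^1 = \R/2\pi\Z$ has covariance
\begin{equation}\label{eq:circle}
C(x,y) = -\log|e^{ix}-e^{iy}| = \sum_{k\ge1}\frac{\cos k(x-y)}{k}.
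\end{equation}
In this case $d=1$ and $|x-y|$ denotes the distance in $S^1$. On an interval of length less than $2\pi$ this is a kernel of the previous kind with $g$ smooth, and we take $\alpha = 1/2$.

\subsection{Imaginary chaos}

Fix a smooth $\varphi\ge0$ of integral one supported in the unit ball. Put $\varphi_{\eps,x} = \eps^{-d}\varphi((x-\cdot)/\eps)$ and $\Gamma_\eps(x) = \Gamma(\varphi_{\eps,x})$. By scaling and the continuity of $g$,
\begin{equation}\label{eq:mollified}
\E\Gamma_\eps(x)\Gamma_\eps(y) = \log\frac{1}{|x-y|\vee\eps} + O(1),
\end{equation}
uniformly for $x,y$ in a compact set and $\eps$ small. For a centred Gaussian variable $Y$ we write $\wick{iY} = e^{iY+\E Y^2/2}$. For $\beta\in(0,\sqrt d)$ the chaos is defined as the $L^2$ limit \cite{JSW}
\[
M = \mu_\beta(f) = \lim_{\eps\to0}M_\eps, \qquad M_\eps = \int f(x)\wick{i\beta\Gamma_\eps(x)}dx.
\]
We identify $\C$ with $\R^2$ and write $\xi\cdot z = \Re(\bar\xi z)$. Constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $C$, $f$ and $\varphi$. They never depend on $\beta$, $\xi$, $\eps$ or the scale $\delta$ introduced below.

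\section{Density of imaginary chaos via local resampling}\label{sec:main}

Here is the precise result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a log-correlated field in $U$ and $f\colon U\to\C$ a nonzero continuous function of compact support. Alternatively, let $\Gamma$ be the standard field on the circle and $f \colon S^1 \to \C$ a nonzero continuous function. Then
\begin{itemize}
\item for every $\beta\in(0,\sqrt d)$, the law of $\mu_\beta(f)$ has a density $\rho_\beta$ on $\C$, and $\rho_\beta$ is a Schwartz function;
\item for every $\eta>0$ there is $c_\eta$ such that $\sup\rho_\beta\le c_\eta(d-\beta^2)$ for all $\beta\in(\eta,\sqrt d)$. In particular, $\rho_\beta$ is bounded uniformly in this range and tends to zero uniformly as $\beta\to\sqrt d$.
\end{itemize}
\end{theorem}

The theorem follows from Fourier decay together with the finiteness of moments. Set $K=\supp f$ and $\kappa=\alpha/(d+4)$.

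\begin{proposition}[Fourier decay]\label{prop:decay}
For every $\eta>0$ there are $c,c'>0$ such that for all $\beta\in(\eta,\sqrt d)$ and $\xi\in\C$,
\[
|\E e^{i\xi\cdot M}| \le c'\exp\bigg(-c\Big(\frac{|\xi|^2}{d-\beta^2}\Big)^{\kappa/(2d)}\bigg).
\]
\end{proposition}

\begin{lemma}[Moments]\label{lem:moments}
For every integer $N\ge1$ there is a constant $b_N$ such that for all $\beta \in (0,\sqrt d)$, all measurable $S\subset K$ and all small $\eps$,
\[
\E\Big|\int_S f(x)\wick{i\beta\Gamma_\eps(x)}dx\Big|^{2N}\le b_N I(S)^N, \qquad\text{where}\quad I(S)=\iint_{S\times S}\frac{dx\,dy}{|x-y|^{\beta^2}}.
\]
\end{lemma}

In polar coordinates one sees that for a ball $B$ of radius $\delta\le1$,
\begin{equation}\label{eq:v}
I(B)\asymp v := \frac{\delta^{2d-\beta^2}}{d-\beta^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi(\xi)=\E e^{i\xi\cdot M}$. By Proposition \ref{prop:decay} and Fourier inversion, $M$ has a density and $\sup\rho_\beta\le\|\Phi\|_{L^1}\le c_\eta(d-\beta^2)$.

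By Lemma \ref{lem:moments} and Fatou's lemma, $M$ has moments of all orders, so every derivative of $\Phi$ is bounded. For a smooth function $u$ and $0<t\le1$, Taylor's formula gives
\[
|\partial_l u(\xi)|\le\frac2t\sup_{|\zeta-\xi|\le1}|u(\zeta)|+t\|\partial_l^2u\|_\infty.
\]
Take for $t$ a large negative power of $|\xi|$. It follows that if $u$ decays faster than every power and has bounded second derivatives, then $\partial_l u$ also decays faster than every power. By induction this applies to all derivatives of $\Phi$. Hence $\Phi$ is a Schwartz function, and so is $\rho_\beta$.
\end{proof}

\subsection{The balls and the Gaussian input}\label{sec:balls}

By continuity there is an open ball $D\subset K$, of radius $r\le1$, such that
\begin{equation}\label{eq:D}
\Re\big(f(x)\overline{f(y)}\big)\gtrsim1\qquad\text{for }x,y\in D.
\end{equation}
For $\delta \in (0,1)$ let $n=\lfloor\delta^{-\kappa}\rfloor$. Place points $x_1,\dots,x_n$ on a line, with spacing $r/n$ and within distance $r/2$ of the centre of $D$. Put $B_j=B(x_j,\delta)$. Since $n\delta\to0$, for small $\delta$ the doubled balls $2B_j$ lie in $D$ and are at distance at least $r/(2n)$ from one another. Fix also an open set $V$ with $K\subset V\Subset U$; on the circle take $V=S^1$.

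The first input provides two bump functions in each ball that can be split off from the field.

\begin{proposition}[Local directions]\label{prop:directions}
There is $\tau\in(0,1]$ such that for all small $\delta$ one can find $h_j,k_j\in C_c^\infty(B_j)$, $1\le j\le n$, with values in $[-1,1]$ and with the following properties.
\begin{enumerate}
\item[(i)] $h_j=1$ on a ball of radius $\gtrsim\delta$, and $k_j=1$ on a neighbourhood of $\supp h_j$.
\item[(ii)] $\tau^2\sum_j\big(\langle h_j,\psi\rangle^2+\langle k_j,\psi\rangle^2\big)\le\frac14C(\psi)$ for all $\psi\in C_c^\infty(V)$.
\end{enumerate}
\end{proposition}

The second says that increments of the field in different balls are nearly uncorrelated.

\begin{proposition}[Almost orthogonality]\label{prop:orth}
For all small $\delta$, and all $\psi_j\in C_c^\infty(2B_j)$ with $\int\psi_j=0$, we have $C\big(\sum_j\psi_j\big)\le\frac32\sum_jC(\psi_j)$.
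\end{proposition}

The third turns such an inequality into a substitute for independence. For finite families it is the case $p_1=\dots=p_n=2$ of \cite[Theorem 1(i)]{CDP}.

\begin{lemma}[Gaussian H\"older inequality]\label{lem:holder}
Let $X_1,\dots,X_n$ be countable families of centred, jointly Gaussian variables. Suppose that $\E(\sum_jY_j)^2\le2\sum_j\E Y_j^2$ whenever each $Y_j$ lies in the linear span of $X_j$. If $G_j\ge0$ is bounded and $\sigma(X_j)$-measurable for each $j$, then
\[
\E\prod_jG_j^{1/2}\le\prod_j(\E G_j)^{1/2}.
\]
\end{lemma}

\subsection{Decay of the characteristic function -- proof of Proposition \ref{prop:decay}}

Fix $\beta\in(\eta,\sqrt d)$, $\xi\in\C$ and a small $\delta$, which will be chosen at the end. We bound $\E e^{i\xi\cdot M_\eps}$ for all $\eps<\delta$ that are small enough in terms of $\delta$ and $\beta$.

\paragraph{Step 1: factorisation.}
Let $\tilde h_j(x)=\langle h_j,\varphi_{\eps,x}\rangle$ and $\tilde k_j(x)=\langle k_j,\varphi_{\eps,x}\rangle$. For small $\eps$ these functions are supported in $B_j$ and bounded by $1$. By property (i) we have $\tilde h_j\tilde k_j=\tilde h_j$, and $\tilde h_j=1$ on a ball $B_j'$ of radius $\gtrsim\delta$ that does not depend on $\eps$. By property (ii) the quadratic form
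\[
C'(\psi)=C(\psi)-\tau^2\sum_j\big(\langle h_j,\psi\rangle^2+\langle k_j,\psi\rangle^2\big)
\]
satisfies $\frac34C\le C'\le C$ on $C_c^\infty(V)$. So the smooth kernel $C'(\varphi_{\eps,x},\varphi_{\eps,y})$ is the covariance of a continuous centred Gaussian field $X$ on $K$. Comparing covariances, we may realise $\Gamma_\eps$ on $K$ as
\[
\Gamma_\eps=X+\tau\sum_j\big(A_j\tilde h_j+A_j'\tilde k_j\big),
\]
where the $A_j,A_j'$ are i.i.d.\ standard normal variables independent of $X$. With $\theta=\beta\tau$, put
\[
F_j=\int_{B_j}f\wick{i\beta\Gamma_\eps}=\int_{B_j}f\wick{i\beta X}\wick{i\theta A_j\tilde h_j}\wick{i\theta A_j'\tilde k_j}.
\]
Given $X$, the $F_j$ are independent and $M_\eps-\sum_jF_j$ is constant. Therefore
\begin{equation}\label{eq:factor}
|\E e^{i\xi\cdot M_\eps}|\le\E\prod_j\big|\E[e^{i\xi\cdot F_j}\mid X]\big|.
\end{equation}

\paragraph{Step 2: one ball.}
Let $Y$ be a real random variable and $Y'$ an independent copy. From $\cos t\le1-t^2/2+t^4/24$ we get
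\begin{equation}\label{eq:taylor}
|\E e^{iY}|^2=\E\cos(Y-Y')\le1-\Var Y+\E Y^4.
\end{equation}
We thus need a lower bound on the conditional variance of $\xi\cdot F_j$, valid for every direction of $\xi$. This is the reason for having two bumps. The variables $P=(A_j^2-1)/\sqrt2$ and $Q=PA_j'$ are centred and orthonormal. For a standard normal $A$ we have $\E[A\wick{itA}]=it$ and $\E[(A^2-1)\wick{itA}]=-t^2$. Since $\tilde h_j^2\tilde k_j=\tilde h_j^2$, this gives
\[
\E[PF_j\mid X]=-\frac{\theta^2}{\sqrt2}\,Z_j,\qquad\E[QF_j\mid X]=-\frac{\theta^3}{\sqrt2}\,iZ_j,\qquad\text{where}\quad Z_j=\int f\,\tilde h_j^2\wick{i\beta X}.
\]
The vectors $Z_j$ and $iZ_j$ are perpendicular. Hence, by Bessel's inequality,
\[
\Var(\xi\cdot F_j\mid X)\ge\frac{\theta^4}2(\xi\cdot Z_j)^2+\frac{\theta^6}2(\xi\cdot iZ_j)^2\ge c_1|\xi|^2|Z_j|^2,
\]
with $c_1>0$ depending only on $\eta$ and $\tau$. Now \eqref{eq:taylor} yields
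\begin{equation}\label{eq:G}
\big|\E[e^{i\xi\cdot F_j}\mid X]\big|^2\le G_j:=1-c_1|\xi|^2|Z_j|^2+|\xi|^4\,\E[|F_j|^4\mid X].
\end{equation}
In particular $G_j\ge0$. It is also bounded, because $\eps$ is fixed.

Next we estimate $\E G_j$. By Lemma \ref{lem:moments} and \eqref{eq:v}, $\E|F_j|^4\lesssim v^2$. On $B_j\times B_j$ the covariances of $X$ and $\Gamma_\eps$ differ by at most $2$. So \eqref{eq:D} and \eqref{eq:mollified} give
\[
\E|Z_j|^2=\iint\Re\big(f(x)\overline{f(y)}\big)\,\tilde h_j(x)^2\,\tilde h_j(y)^2\,e^{\beta^2\E X(x)X(y)}\,dx\,dy\gtrsim\iint_{B_j'\times B_j'}\frac{dx\,dy}{(|x-y|\vee\eps)^{\beta^2}}.
\]
As $\eps\to0$ the last integral increases to $I(B_j')\gtrsim v$. Thus for small $\eps$,
\begin{equation}\label{eq:EG}
\E G_j\le1-c_2|\xi|^2v+c_3|\xi|^4v^2,
\end{equation}
where $c_2,c_3>0$ may depend on $\eta$ but not on $\beta$, $\delta$ or $\xi$.

\paragraph{Step 3: decoupling the balls.}
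Adding a constant to $X$ multiplies $Z_j$ and $F_j$ by a number of modulus one. Hence $G_j$ is a function of the increments $X(x)-X(x_j)$, $x\in B_j$, and by continuity countably many of them suffice. Let $Y_j$ be a linear combination of these increments. Let $\psi_j$ be the corresponding combination of the functions $\varphi_{\eps,x}-\varphi_{\eps,x_j}$, which has integral zero and is supported in $2B_j$. By Proposition \ref{prop:orth},
\[
\E\Big(\sum_jY_j\Big)^2=C'\Big(\sum_j\psi_j\Big)\le\frac32\sum_jC(\psi_j)\le2\sum_jC'(\psi_j)=2\sum_j\E Y_j^2.
\]
So Lemma \ref{lem:holder} applies. Combining it with \eqref{eq:factor}, \eqref{eq:G} and \eqref{eq:EG}, and letting $\eps\to0$, we obtain
\begin{equation}\label{eq:final}
|\E e^{i\xi\cdot M}|\le\big(1-c_2|\xi|^2v+c_3|\xi|^4v^2\big)^{n/2}.
\end{equation}

\paragraph{Step 4: choice of scale.}
Put $\lambda=|\xi|^2/(d-\beta^2)$ and $t_0=c_2/(2c_3)$. For $\lambda\ge t_0$ choose $\delta$ so that $|\xi|^2v=t_0$, that is,
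\[
\delta=(t_0/\lambda)^{1/(2d-\beta^2)}\le(t_0/\lambda)^{1/(2d)}.
\]
If $\lambda$ exceeds a threshold independent of $\beta$, then $\delta$ is as small as the previous steps require, and $n\ge\frac12(\lambda/t_0)^{\kappa/(2d)}$. The right-hand side of \eqref{eq:final} is then at most $e^{-c_2t_0n/4}$. Smaller values of $\lambda$ are covered by increasing $c'$. \qed

\section{Estimates for log-correlated fields on small balls}\label{sec:field}

In this section we prove Propositions \ref{prop:directions} and \ref{prop:orth}. Both come from comparing $C$ with the squared norm of $H^{-d/2}$.

\subsection{Comparison with a Sobolev norm}

Write $\hat u(\omega)=\int e^{-i\omega\cdot x}u(x)\,dx$ and equip $H^s(\R^d)$ with the norm $\|u\|_s^2=\int(1\vee|\omega|)^{2s}|\hat u(\omega)|^2d\omega$. Then $|\langle u,\psi\rangle|\le\|u\|_s\|\psi\|_{-s}$. We record three elementary facts.

First, let $u$ be smooth and supported in disjoint balls of radius at most $3\delta$, where $\delta\le1$. Suppose that $|\partial^\gamma u|\lesssim t_j\delta^{-|\gamma|}$ on the $j$-th ball for all $|\gamma|\le d$. Then $\|u\|_0^2\lesssim\delta^d\sum t_j^2$ and $\|u\|_d^2\lesssim\delta^{-d}\sum t_j^2$, so by Cauchy--Schwarz
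\begin{equation}\label{eq:bumps}
\|u\|_{d/2}^2\le\|u\|_0\|u\|_d\lesssim\sum_jt_j^2.
\end{equation}
The same holds on the circle, with the norms defined by Fourier series.

Second, if $R\in H^{2s}(\R^{2d})$ with $s\ge0$, then $(1\vee|\omega|)^s(1\vee|\omega'|)^s\hat R(\omega,\omega')$ is square integrable. Hence the kernel $R$ defines a Hilbert--Schmidt bilinear form on $H^{-s}(\R^d)$, and
\begin{equation}\label{eq:kernel}
|R(\psi,\psi')|\lesssim\|R\|_{H^{2s}(\R^{2d})}\|\psi\|_{-s}\|\psi'\|_{-s}.
\end{equation}

Third, away from the origin the Fourier transform of $\log(1/|x|)$ is a positive multiple of $|\omega|^{-d}$. It therefore differs from the same multiple of $(1\vee|\omega|)^{-d}$ by a compactly supported distribution, whose inverse transform $\ell$ is smooth. Let $R\in H^{d+\alpha}(\R^{2d})$ be the product of $g(x,y)+\ell(x-y)$ with a cutoff in $C_c^\infty(U\times U)$ that equals $1$ on $V\times V$. For a field in $U$ we then have, with some $c_d>0$,
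\begin{equation}\label{eq:compare}
C(\psi)=c_d\|\psi\|_{-d/2}^2+R(\psi,\psi),\qquad\psi\in C_c^\infty(V).
\end{equation}

\subsection{Local directions -- proof of Proposition \ref{prop:directions}}

Up to finitely many linear conditions, every bump function is a Cameron--Martin direction.

\begin{lemma}\label{lem:CM}
There is a finite-dimensional space $\mathcal N$ of real distributions such that every real, smooth, compactly supported $u$ that annihilates $\mathcal N$ satisfies
\[
\langle u,\psi\rangle^2\lesssim\|u\|_{d/2}^2\,C(\psi)\qquad\text{for all }\psi\in C_c^\infty(V).
\]
\end{lemma}

\begin{proof}
On the circle, take for $\mathcal N$ the constants and use \eqref{eq:circle} and Cauchy--Schwarz.

For a field in $U$, let $\mathcal H$ be the closure of the real functions of $C_c^\infty(V)$ in $H^{-d/2}(\R^d)$. By \eqref{eq:compare} and the second fact with $s=d/2$, the form $C$ is represented on $\mathcal H$ by a nonnegative operator $c_d\,\mathrm{Id}+T$, with $T$ compact and self-adjoint. By the spectral theorem its kernel $\mathcal N$ has finite dimension, and $C(\psi)\gtrsim\|\psi^\perp\|_{-d/2}^2$, where $\psi^\perp$ is the projection of $\psi$ onto $\mathcal N^\perp$. If $u$ annihilates $\mathcal N$, then $|\langle u,\psi\rangle|=|\langle u,\psi^\perp\rangle|\le\|u\|_{d/2}\|\psi^\perp\|_{-d/2}$.
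\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:directions}]
Let $m=\dim\mathcal N$. Fix functions $w_0,\dots,w_m\in C_c^\infty(B(0,1))$ with values in $[0,1]$ and disjoint supports, each equal to $1$ on some open ball of radius $\sigma>0$. Given a ball $B(x,\varrho)$, counting dimensions gives a nontrivial combination $\sum_la_lw_l((\cdot-x)/\varrho)$ that annihilates $\mathcal N$. Divide it by a coefficient of largest modulus. The resulting function is supported in $B(x,\varrho)$, takes values in $[-1,1]$ and equals $1$ on an open ball of radius $\sigma\varrho$. Its derivatives of order $p\le d$ are $\lesssim\varrho^{-p}$.

Apply this construction to $B_j$ to obtain $k_j$. Apply it again to the ball of radius $\sigma\delta$ on which $k_j=1$ to obtain $h_j$. Property (i) is then clear.

For (ii), put $t_j=\langle h_j,\psi\rangle$ and $u=\sum_jt_jh_j$. By Lemma \ref{lem:CM} and \eqref{eq:bumps},
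\[
\Big(\sum_jt_j^2\Big)^2=\langle u,\psi\rangle^2\lesssim C(\psi)\sum_jt_j^2.
\]
Thus $\sum_j\langle h_j,\psi\rangle^2\lesssim C(\psi)$. The same holds for the $k_j$, and it remains to take $\tau$ small.
\end{proof}

\subsection{Almost orthogonality -- proof of Proposition \ref{prop:orth}}

The statement involves only the kernel on $D\times D$. On the circle we may therefore restrict to an interval, and so we assume that we have a field in $U\subset\R^d$. Set $s=(d+\alpha)/2$, and fix $\chi\in C_c^\infty(B(0,3))$ with $\chi=1$ on $B(0,2)$. The next lemma is where we use that the test functions have integral zero.

\begin{lemma}\label{lem:small}
Let $\delta\le1$. If $\psi$ is smooth, is supported in a ball of radius $2\delta$ and has integral zero, then $\|\psi\|_{-s}^2\lesssim\delta^\alpha\|\psi\|_{-d/2}^2$.
\end{lemma}

\begin{proof}
We may centre the ball at the origin. Then $\hat\psi(\omega)=\int\psi u$, where $u(x)=(e^{-i\omega\cdot x}-1)\chi(x/\delta)$. For $|\omega|\le1/\delta$ and $|\gamma| \le d$ we have $|\partial^\gamma u|\lesssim\delta|\omega|\,\delta^{-|\gamma|}$. So \eqref{eq:bumps} gives $|\hat\psi(\omega)|\lesssim\delta|\omega|\,\|\psi\|_{-d/2}$ for such $\omega$. Splitting the integral at $|\omega|=1/\delta$, we find
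\[
\|\psi\|_{-s}^2\lesssim\|\psi\|_{-d/2}^2\int_{|\omega|\le1/\delta}\delta^2|\omega|^{2-d-\alpha}\,d\omega+\delta^\alpha\|\psi\|_{-d/2}^2\lesssim\delta^\alpha\|\psi\|_{-d/2}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
By \eqref{eq:kernel}, \eqref{eq:compare} and Lemma \ref{lem:small}, we have $C(\psi_j)\ge\frac12c_d\|\psi_j\|_{-d/2}^2$ for small $\delta$. Using Lemma \ref{lem:small} again,
\[
\|\psi_j\|_{-s}^2\lesssim\delta^\alpha C(\psi_j).
\]
Let $i\ne j$. On $2B_i\times2B_j$ we have $|x-y|\ge r/(2n)$, so there $C$ agrees with
\[
\Big(1-\chi\big(6n(x-y)/r\big)\Big)\log\frac1{|x-y|}+g(x,y).
\]
On $U\times U$, the derivatives of the first term up to order $d+1$ are $\lesssim n^{d+2}$. After multiplication by a fixed cutoff, this kernel therefore has norm $\lesssim n^{d+2}$ in $H^{2s}(\R^{2d})$. By \eqref{eq:kernel},
\[
\sum_{i\ne j}|C(\psi_i,\psi_j)|\lesssim n^{d+2}\Big(\sum_j\|\psi_j\|_{-s}\Big)^2\lesssim n^{d+3}\delta^\alpha\sum_jC(\psi_j).
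\]
Finally, $n^{d+3}\delta^\alpha\le\delta^\kappa$ by the choice of $n$, and this tends to zero with $\delta$.
\end{proof}

\section{Moments of imaginary chaos -- proof of Lemma \ref{lem:moments}}\label{sec:moments}

Write $d_\eps(x,y)=|x-y|\vee\eps$, and note that $d_\eps$ satisfies the triangle inequality. Expanding the moment and using \eqref{eq:mollified}, we bound it by a constant depending on $N$ times $\int_{S^{2N}}\Pi_N^{\beta^2}$, where
\[
\Pi_N=\frac{\prod_{j<k}d_\eps(y_j,y_k)\,d_\eps(z_j,z_k)}{\prod_{j,k}d_\eps(y_j,z_k)},\qquad y_1,\dots,y_N,z_1,\dots,z_N\in S.
\]
Relabel the points so that $(y_1,z_1)$ minimises $d_\eps(y_j,z_k)$. For $k\ge2$ the triangle inequality gives
\[
d_\eps(y_1,y_k)\le2d_\eps(y_k,z_1),\qquad d_\eps(z_1,z_k)\le2d_\eps(y_1,z_k).
\]
Hence $\Pi_N\le4^{N-1}d_\eps(y_1,z_1)^{-1}\Pi_{N-1}$, where $\Pi_{N-1}$ is formed from the remaining points. By induction, and since $\beta^2<d$,
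\[
\Pi_N^{\beta^2}\le2^{dN(N-1)}\sum_\pi\prod_{j=1}^N|y_j-z_{\pi(j)}|^{-\beta^2},
\]
where $\pi$ runs over the permutations of $\{1,\dots,N\}$. Each summand integrates to $I(S)^N$. \qed

\begin{remark*}
The case $N=1$ gives $\E|M|^2\lesssim(d-\beta^2)^{-1}$. By Chebyshev's inequality $\sup\rho_\beta\gtrsim d-\beta^2$, so the rate in Theorem \ref{thm:main} is sharp. For non-degenerate fields the upper bound can also be read off from the estimates in \cite{AJJ}.
\end{remark*}

\appendix

\section{Appendix: proof of Lemma \ref{lem:holder}}\label{app:holder}

For completeness we give the standard argument by stochastic calculus, in the style of Neveu's proof of hypercontractivity \cite{Neveu}.

Both sides of the inequality are continuous under bounded convergence in probability of the $G_j$. By martingale convergence we may thus assume that each $X_j$ is a finite vector. By a further approximation we may assume that $G_j=u_j(X_j)$, where $u_j$ is smooth, bounded together with its derivatives, and bounded away from zero.

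Let $(X_1(t),\dots,X_n(t))_{t\in[0,1]}$ be a Brownian motion whose value at time $1$ has the law of $(X_1,\dots,X_n)$, and let $(\mathcal F_t)$ be its filtration. The martingale $H_j(t)=\E[u_j(X_j(1))\mid\mathcal F_t]$ is a smooth positive function of $t$ and $X_j(t)$. Hence $dH_j=H_j\,dL_j$, where $dL_j=q_j(t)\cdot dX_j(t)$ for a bounded adapted process $q_j$. The hypothesis says that $d\langle\sum_jL_j\rangle\le2\sum_jd\langle L_j\rangle$. By It\^o's formula, the drift of $H=\prod_jH_j^{1/2}$ is
\[
H\cdot\Big(\frac18\,d\Big\langle\sum_jL_j\Big\rangle-\frac14\sum_jd\langle L_j\rangle\Big)\le0.
\]
So $H$ is a bounded supermartingale, and $\E H(1)\le H(0)$ is the desired inequality. \qed

\end{document}
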